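\documentclass[12pt]{amsart}

\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,mathtools,times}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assump}[theorem]{Assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diff}{{\rm d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Lq}{\mathcal{L}_q}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Optimal withdrawals under an arbitrary bound]{Optimal withdrawals in a jump-diffusion model with control rates subject to an arbitrary state-dependent bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

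\begin{abstract}
We study the maximization of expected discounted withdrawals from a stochastic process, up to its first passage below zero, when the withdrawal rate cannot exceed a given function of the current state. For a class of diffusions with concave drift, Gu\'erin, Mata, Renaud and Roch proved that a refraction (threshold) strategy is optimal if this bound is nondecreasing and concave. We remove all shape conditions on the bound and determine exactly the models in which this is possible: a refraction strategy is optimal for every bound if and only if the increasing fundamental solution of the uncontrolled model is concave-convex. The result allows for downward jumps whose L\'evy measure has a log-convex tail. As a consequence, the complete monotonicity assumption in the theorem of Kyprianou, Loeffen and P\'erez for spectrally negative L\'evy processes can be replaced by log-convexity of the tail.
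\end{abstract}

\maketitle

\section{Introduction}

In de Finetti's control problem, withdrawals are made from a stochastic process until it falls below zero, and their expected discounted total is to be maximized. Depending on the application, the withdrawals are dividends or harvests. We study the version in which withdrawals are made at a rate that cannot exceed $F(x)$ when the controlled process is at level $x$. The criterion is linear in the rate, so only the rates $0$ and $F(x)$ should be needed. The question is whether they are separated by a single level, that is, whether a \textit{refraction strategy} is optimal.

For a Brownian motion with drift, the answer is positive when $F$ is constant (\cite{JS95,AT97}), linear (\cite{RS21}), or nondecreasing and concave (\cite{LR24}). The logistic diffusion with a constant or linear bound was studied in \cite{AS98}, and general diffusions with a constant bound in \cite{Zhu15}. The work closest to ours is that of Gu\'erin, Mata, Renaud and Roch \cite{GMRR24}; see \cite{GMRR26} for a sequel with capital injections. They prove that a refraction strategy is optimal when $F$ is nondecreasing and concave, the volatility is Lipschitz and bounded away from zero, and the drift $\mu$ is concave with $\mu(0)>0$ and $\mu'(0+)$ smaller than the discount rate. Some condition on the model is needed: for piecewise constant coefficients and a constant bound, \cite{GWWZ26} gives optimality criteria, as well as cases in which no refraction strategy is optimal.

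In the presence of jumps, Kyprianou, Loeffen and P\'erez \cite{KLP12} solved the problem for a constant bound and a spectrally negative L\'evy process whose L\'evy measure has a completely monotone density. For unrestricted withdrawals, a log-convex tail is enough for a barrier strategy to be optimal (\cite{LR10}). It is pointed out in \cite{KLP12} that the method used there does not seem to reach such weaker hypotheses, and complete monotonicity is still assumed in the later works \cite{JMPY18,LR23}.

Our main contribution is a necessary and sufficient condition, valid for general diffusions with or without downward jumps having a log-convex tail. Let $\psi$ be the increasing fundamental solution of the uncontrolled model. We prove that a refraction strategy is optimal for \textit{every} nonnegative, locally bounded and measurable $F$ if and only if $\psi$ is concave-convex. The condition does not involve $F$. It holds in the model of \cite{GMRR24}, and it continues to hold when such jumps are added to that model. Without jumps, it also holds for many drifts that are not concave. We show moreover that the optimal level is nondecreasing in $F$, which was observed numerically in \cite[Section 6.2]{GMRR24}.

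A second contribution is the method. The proofs in \cite{KLP12,LR24,GMRR24} rest on concavity properties which fail for a general bound. We solve the nonlinear Hamilton--Jacobi--Bellman (HJB) equation as an initial value problem, and we compare the derivative of its solution $u$ with $\psi'$. The main step (Proposition~\ref{prop:ratio}) is that $u'/\psi'$ never exceeds its initial value and is nondecreasing on every interval where nothing is withdrawn. The second property is a state-dependent counterpart of the log-convexity of the derivative of the scale function proved in \cite{LR10}. It is also related to the classical sign property of resolvents of log-convex Volterra kernels (\cite{Fri63,GLS90}). The idea that the shape of $\psi$ determines the form of the solution comes from singular and impulse control (\cite{SLG84,Loe08,BP12}).

Finally, we treat two degenerate models by approximation. For spectrally negative L\'evy processes, with or without a Brownian part, we extend the theorem of \cite{KLP12} to log-convex tails and to continuous nondecreasing bounds. To our knowledge this is new even for a constant bound. We also cover, with an arbitrary bound, the logistic diffusion of \cite{AS98}, which lies outside the assumptions of \cite{GMRR24}.

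Section~\ref{sec:model} contains the model and the main result (Theorem~\ref{thm:main}). The analytical tools are developed in Section~\ref{sec:analytic} and used in Section~\ref{sec:candidate} to find a candidate level. In Section~\ref{sec:verif}, we verify that this level is optimal and we prove that our condition is necessary. Section~\ref{sec:examples} deals with specific models. Two technical lemmas are proved in the appendices.

\section{Model, control problem and main result}\label{sec:model}

We work on a filtered probability space satisfying the usual conditions. It carries a Brownian motion $W$ and an independent Poisson random measure $N$ with intensity $\diff t\,\nu(\diff z)$, where $\nu$ is a measure on $(0,\infty)$ with $\int(1\wedge z^2)\nu(\diff z)<\infty$. With $\tilde N$ the compensated measure, set
\[
Z_t=-\int_0^t\!\!\int_{(0,1]}z\,\tilde N(\diff s,\diff z)-\int_0^t\!\!\int_{(1,\infty)}z\,N(\diff s,\diff z).
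\]
The choice $\nu=0$ gives a diffusion model. A strategy is a progressively measurable rate process $\ell$, and the corresponding controlled process is
\begin{equation}\label{eq:X}
\diff X^\ell_t=\big(\mu(X^\ell_t)-\ell_t\big)\diff t+\sigma(X^\ell_t)\diff W_t+\diff Z_t .
\end{equation}
It is terminated at $\tau^\ell=\inf\{t\geq0\colon X_t^\ell\leq0\}$.

A \textit{bound function} is any locally bounded Borel function $F\colon[0,\infty)\to[0,\infty)$. We call $\ell$ \textit{admissible}, and write $\ell\in\Pi$, if \eqref{eq:X} has a solution up to time $\tau^\ell$ and $0\leq\ell_t\leq F(X^\ell_t)$ for $t<\tau^\ell$. For a discount rate $q>0$, the performance function and the value function are
\[
J(x,\ell)=\E_x\left[\int_0^{\tau^\ell}e^{-qt}\ell_t\,\diff t\right],\qquad V(x)=\sup_{\ell\in\Pi}J(x,\ell).
\]
Both vanish for $x\leq0$. A strategy is optimal if it attains $V(x)$ for every $x$.

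\begin{assump}\label{ass}
\leavevmode
\begin{enumerate}
\item The drift $\mu\colon[0,\infty)\to\R$ is Borel and locally bounded, and $\mu(x)\leq C_\mu(1+x)$ for some constant $C_\mu>0$.
\item The volatility $\sigma\colon[0,\infty)\to(0,\infty)$ is locally Lipschitz. If $\nu=0$, it is enough that $\sigma$ be locally of bounded variation and that $1/\sigma$ be locally bounded.
\item The function $K(z):=q+\nu(z,\infty)$ is log-convex on $(0,\infty)$.
\end{enumerate}
\end{assump}

Condition (3) holds if $\nu=0$. Since sums of log-convex functions are log-convex, it also holds if the tail of $\nu$ is log-convex, and in particular if $\nu$ has a completely monotone density.

\subsection*{Refraction strategies and the fundamental solution}

For every Borel set $B$, the feedback rule $\ell_t=F(X^\ell_t)\Ind_B(X^\ell_t)$ defines an admissible strategy (see Appendix~\ref{app:sde}). The \textit{refraction strategy} $\ell^b$ at level $b\in[0,\infty)$ corresponds to $B=[b,\infty)$. We write $J_b=J(\cdot,\ell^b)$.

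Let $\cD$ be the set of continuous functions $u\colon\R\to\R$ which vanish on $(-\infty,0]$ and are of class $\mathcal C^1$ on $[0,\infty)$, with $u'$ locally absolutely continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. Derivatives at $0$ are right derivatives. Put $a=\sigma^2/2$. For $u\in\cD$ and $x>0$, define
\[
\cI u(x)=\int_{(0,\infty)}\big(u(x-z)-u(x)+zu'(x)\Ind_{\{z\leq1\}}\big)\nu(\diff z)-qu(x),
\qquad
\Lq u=au''+\mu u'+\cI u .
\]
Thus $\Lq$ is the generator of the uncontrolled process minus $q$. Relations involving $u''$ are understood almost everywhere.

Let $\psi$ be the unique function in $\cD$ such that $\Lq\psi=0$ and $\psi'(0)=1$. It exists and satisfies $\psi'>0$, by Lemmas~\ref{lem:ivp} and~\ref{lem:positive} below. It is the function $\psi_q$ of \cite{GMRR24} when $\nu=0$, and a multiple of the $q$-scale function when $\mu$ and $\sigma$ are constant. We say that $\psi$ is \textit{concave-convex} if there is $\hat b\in[0,\infty)$ such that $\psi'$ is nonincreasing on $[0,\hat b]$ and nondecreasing on $[\hat b,\infty)$.

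\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass}, the following statements are equivalent:
\begin{enumerate}
\item[(a)] $\psi$ is concave-convex;
\item[(b)] for every bound function $F$, the value function is finite and a refraction strategy is optimal;
\item[(c)] the conclusion of {\rm(b)} holds for every positive, nondecreasing and infinitely differentiable $F$.
\end{enumerate}
Suppose that they hold, and let $F$ be any bound function. Then $J_b\in\cD$ for all $b\geq 0$, and
\begin{equation}\label{eq:bstar}
b^\ast=\min\{b\geq0\colon J_b'(b)\leq1\}
\end{equation}
is an optimal refraction level. This level is at most $\hat b$ and is nondecreasing in $F$. The value function $V=J_{b^\ast}$ belongs to $\mathcal C^2(0,\infty)$ if $\mu$, $\sigma$ and $F$ are continuous, and in all cases we have the following dichotomy:
\begin{itemize}
\item If $J_0'(0)>1$, then $b^\ast>0$ is the smallest root of $J_b'(b)=1$, and $V$ is the unique solution in $\cD$ of the linear problem
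\[
\Lq u+F\Ind_{[b^\ast,\infty)}(1-u')=0,\qquad u'(0)=1/\psi'(b^\ast).
\]
In particular, $V=\psi/\psi'(b^\ast)$ on $[0,b^\ast]$.
\item If $J_0'(0)\leq1$, then $b^\ast=0$ and $V=J_0$.
\end{itemize}
\end{theorem}

Condition (a) can often be read from the coefficients, whatever the volatility.

\begin{proposition}\label{prop:sufficient}
Under Assumptions~\ref{ass}, $\psi$ is concave-convex in each of the following cases:
\begin{enumerate}
\item[(i)] $\nu=0$ and, for some $x_0\geq0$, the function $\mu(x)-qx$ is nonnegative and nondecreasing on $(0,x_0)$, nonincreasing on $(x_0,\infty)$, and negative for large $x$;
\item[(ii)] $\mu$ is continuous and concave, $\mu'(0+)<q$, and $K-\mu'(0+)$ is log-convex. The last requirement is automatic if $\nu=0$, if the tail of $\nu$ is log-convex, or if $\mu$ is constant.
\end{enumerate}
\end{proposition}

Conditions of type (i) are familiar from singular control; see, e.g., \cite{SLG84,Alv01}. The model of \cite{GMRR24} satisfies both (i), with $x_0=0$, and (ii). We recover the formulas of that paper in Section~\ref{sec:diffusion}.

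\begin{remark}
Under the assumptions of \cite{GMRR24}, it is also shown there that $V$ is concave when $b^\ast>0$. For a general bound, $V$ need not even be monotone: for a Brownian motion with drift and $F=\Ind_{[1,2]}$, it is positive on $(0,\infty)$ and tends to $0$ at infinity. Note also that the equivalence in Theorem~\ref{thm:main} concerns all bound functions at once. We do not claim that {\rm(a)} is necessary for one given $F$.
\end{remark}

Assumptions~\ref{ass} are in force from now on, except where stated otherwise in Section~\ref{sec:examples}.

\section{Analytical properties of $\Lq$}\label{sec:analytic}

As there are no upward jumps, $\Lq$ is an operator of Volterra type. Let $\iota(x)=x^+$ and
\[
\Gamma(x)=\cI\iota(x)=\int_{(0,\infty)}\big(z\Ind_{\{z\leq1\}}-z\wedge x\big)\nu(\diff z)-qx,\qquad x>0 .
\]
We have $\Gamma'=-K$ and $\int_0^1zK(z)\diff z<\infty$. Hence, near $0$, $\Gamma$ is integrable and $x\Gamma(x)$ is bounded. Every $u\in\cD$ can be written as $u=u'(0)\iota+\int_0^\infty\iota(\cdot-y)u''(y)\diff y$, so Fubini's theorem gives
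\begin{equation}\label{eq:volterra}
\cI u=u'(0)\Gamma+\Gamma*u'',\qquad\text{where } f*g(x)=\int_0^xf(x-y)g(y)\diff y .
\end{equation}
Splitting $u''$ into an integrable part supported near $0$ and a locally bounded part, we see that $\cI u$ is continuous on $(0,\infty)$. The next lemma is proved in Appendix~\ref{app:ivp}.

\begin{lemma}\label{lem:ivp}
Let $H\colon[0,\infty)\times\R\to\R$ be Borel, with $H(\cdot,0)$ locally bounded and $H(x,\cdot)$ Lipschitz, locally uniformly in $x$. For each $\lambda\in\R$, there is a unique $u\in\cD$ such that
\[
\Lq u+H(\cdot,u')=0,\qquad u'(0)=\lambda .
\]
Uniqueness also holds on every interval $[0,c]$. If $\mu$, $\sigma$ and $H$ are continuous, then $u\in\mathcal C^2(0,\infty)$. If $H(x,p)=F(x)(1-p)^+$, then $u'$ depends continuously on $(\lambda,F)$, for locally uniform convergence of $F$ and $u'$ on $[0,\infty)$.
\end{lemma}

If $h\in\cD$ and $h'(x)=0$ for some $x>0$, then $|h'(y)|\leq C(x-y)$ on $[0,x]$, and Fubini's theorem gives
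\begin{equation}\label{eq:critical}
\cI h(x)=-\int_0^xK(x-y)h'(y)\diff y .
\end{equation}
Let $u,v\in\cD$ with $v'>0$ on $[0,\infty)$, and set $r=u'/v'$. Applying \eqref{eq:critical} to $h=u-r(x)v$, we obtain, for almost every $x$,
\begin{equation}\label{eq:ratio}
\Lq u(x)-r(x)\Lq v(x)=a(x)v'(x)r'(x)+\int_0^xK(x-y)\big(r(x)-r(y)\big)v'(y)\diff y .
\end{equation}

\begin{lemma}\label{lem:positive}
Let $\beta$ be a locally bounded Borel function. If $v\in\cD$ satisfies $\Lq v=\beta v'$ and $v'(0)>0$, then $v'>0$ on $[0,\infty)$. In particular, $\psi'>0$.
\end{lemma}

\begin{proof}
Suppose that $v'$ has a first zero $c$. We have $av''=(\beta-\mu)v'-\cI v$. As $x\uparrow c$, the right-hand side tends to $-\cI v(c)$, which is positive by \eqref{eq:critical}. So $v'$ is increasing on a left neighbourhood of $c$. This is impossible, because $v'>0=v'(c)$ there.
\end{proof}

Define $\theta=\Lq\iota=\mu+\Gamma$. Taking $u=\psi$ and $v=\iota$ in \eqref{eq:ratio}, we see that
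\begin{equation}\label{eq:theta}
\text{if $\psi$ is concave on $[0,c]$, then $\theta\geq0$ almost everywhere on $(0,c)$.}
\end{equation}

We will use the following elementary fact. Let $\Phi$ be absolutely continuous on $[0,c]$, with $\Phi(c)>\Phi(0)$. Call $t\in(0,c)$ a \textit{record point} if $\Phi'(t)>0$ and $\Phi(t)=\max_{[0,t]}\Phi$. Then the set of record points has positive measure. Indeed, the running maximum $\bar\Phi$ is absolutely continuous and not constant, so $\bar\Phi'>0$ on a set of positive measure. On this set we have $\Phi=\bar\Phi$, and therefore $\Phi'=\bar\Phi'$ almost everywhere.

The next result replaces the concavity arguments of earlier work.

\begin{proposition}\label{prop:ratio}
Let $u\in\cD$ satisfy $\Lq u\leq0$ on $(0,\infty)$, and set $r=u'/\psi'$.
\begin{enumerate}
\item We have $r\leq r(0)$ on $[0,\infty)$.
\item If $\Lq u=0$ on an interval $(c,d)\subset(0,\infty)$, then $r$ is nondecreasing on $[c,d]$.
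\end{enumerate}
\end{proposition}

\begin{proof}
If (1) fails, then $r$ has a set of record points of positive measure. At almost every such point, \eqref{eq:ratio} with $v=\psi$ gives $\Lq u>0$, which is a contradiction.

For (2), define
\[
m(x,y)=\int_0^yK(x-z)\psi'(z)\diff z,\qquad 0<y<x .
\]
The function $m(x,\cdot)$ is integrable on $(0,x)$ and bounded away from $x$, while $r'$ is integrable on $(0,x)$ and bounded away from $0$; here we mean bounded outside any neighbourhood of the point in question. Hence $m(x,\cdot)r'$ is integrable, and by Fubini's theorem \eqref{eq:ratio} becomes
\begin{equation}\label{eq:ratio2}
\Lq u(x)=a(x)\psi'(x)r'(x)+\int_0^xm(x,y)r'(y)\diff y .
\end{equation}
It suffices to show that the last integral is nonpositive for every $x>0$, since then $a\psi'r'\geq\Lq u=0$ on $(c,d)$.

Fix $x>0$, set $\Phi(t)=\int_0^tm(x,y)r'(y)\diff y$ for $t\in[0,x]$, and suppose that $\Phi(x)>0$. We can choose a record point $t\in(0,x)$ of $\Phi$ at which $r'(t)>0$, $\Lq u(t)\leq0$, and \eqref{eq:ratio2} holds. Since $K$ is log-convex, the function
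\[
z\longmapsto \frac{K(t-z)}{K(x-z)}
\]
is nondecreasing on $(0,t)$. Its average over $(0,y)$ with respect to the measure $K(x-z)\psi'(z)\diff z$ is $g(y):=m(t,y)/m(x,y)$. Thus $g$ is positive and nondecreasing on $(0,t)$. For $s>0$, the set $\{g>s\}$ is then a possibly empty interval with endpoints $y_s$ and $t$, where $y_s\leq t$. Consequently,
\[
\int_0^tm(t,y)r'(y)\diff y=\int_0^tg(y)\Phi'(y)\diff y=\int_0^\infty\big(\Phi(t)-\Phi(y_s)\big)\diff s\geq0 .
\]
Together with $r'(t)>0$ and \eqref{eq:ratio2} at $t$, this gives $\Lq u(t)>0$, a contradiction.
\end{proof}

Finally, we connect $\Lq$ with the controlled process. For $\ell\in\Pi$ and $n>0$, let $T_n$ be the first exit time of $X^\ell$ from $(0,n)$. Then $T_n\uparrow\tau^\ell$ as $n\to\infty$. The following lemma is proved in Appendix~\ref{app:sde}.

\begin{lemma}\label{lem:dynkin}
Let $u\in\cD$ be such that $\Lq u$ is bounded on $(0,n)$. For $\ell\in\Pi$ and $0<x<n$,
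\begin{equation}\label{eq:dynkin}
u(x)=\E_x\left[e^{-qT_n}u(X^\ell_{T_n})+\int_0^{T_n}e^{-qt}\big(\ell_tu'(X_t^\ell)-\Lq u(X_t^\ell)\big)\diff t\right],
\end{equation}
where the first term is $0$ if $T_n=\infty$. Moreover, $\psi(x)\to\infty$ as $x\to\infty$.
\end{lemma}

\section{A candidate optimal level}\label{sec:candidate}

Fix a bound function $F$. The HJB equation of the control problem is
\begin{equation}\label{eq:HJB}
\Lq u+F(1-u')^+=0 .
\end{equation}
Let $u_\lambda\in\cD$ be its solution with $u_\lambda'(0)=\lambda$. We first identify $V$ among these functions by a standard shooting argument, which needs no assumption on the shape of $\psi$.

\begin{lemma}\label{lem:compare}
On $[0,\infty)$, we have $u_\lambda'\leq\lambda\psi'$. If $\lambda>\tilde\lambda$, then $u_\lambda'-u_{\tilde\lambda}'\geq(\lambda-\tilde\lambda)\psi'$.
\end{lemma}

\begin{proof}
Since $\Lq u_\lambda\leq0$, the first inequality is Proposition~\ref{prop:ratio}(1). Let $v=u_\lambda-u_{\tilde\lambda}$. The map $p\mapsto(1-p)^+$ is nonincreasing and $1$-Lipschitz, so $\Lq v=\beta v'$ for a Borel function $\beta$ with $0\leq\beta\leq F$. By Lemma~\ref{lem:positive}, $v'>0$, and hence $\Lq v\geq0$. We conclude by applying Proposition~\ref{prop:ratio}(1) to $-v$.
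\end{proof}

For $0\leq l\leq F(y)$, set
\[
\Delta_\lambda(y,l)=F(y)\big(1-u_\lambda'(y)\big)^+-l\big(1-u_\lambda'(y)\big)\geq0 .
\]
With this notation, \eqref{eq:dynkin} reads
\begin{equation}\label{eq:gap}
u_\lambda(x)=\E_x\left[e^{-qT_n}u_\lambda(X^\ell_{T_n})+\int_0^{T_n}e^{-qt}\big(\ell_t+\Delta_\lambda(X^\ell_t,\ell_t)\big)\diff t\right].
\end{equation}
By Lemmas~\ref{lem:ivp} and~\ref{lem:compare}, $\lambda\mapsto u_\lambda(n)$ is an increasing bijection of $\R$. For each integer $n\geq1$, let $\lambda_n$ be its zero.

\begin{proposition}\label{prop:value}
The sequence $(\lambda_n)$ is nonnegative and nondecreasing. Let $\lambda^\ast\in[0,\infty]$ be its limit. If $\lambda^\ast=\infty$, then $V=\infty$ on $(0,\infty)$; otherwise, $V=u_{\lambda^\ast}$. Moreover, $u_\lambda$ is nonnegative if and only if $\lambda\geq\lambda^\ast$.
\end{proposition}

\begin{proof}
There are no upward jumps, so $u_{\lambda_n}(X^\ell_{T_n})=0$ on $\{T_n<\infty\}$. Also, $\Delta_{\lambda_n}$ vanishes along the feedback strategy associated with $B=\{u_{\lambda_n}'<1\}$. Therefore \eqref{eq:gap} gives
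\[
u_{\lambda_n}(x)=\max_{\ell\in\Pi}\E_x\left[\int_0^{T_n}e^{-qt}\ell_t\,\diff t\right],\qquad 0<x<n .
\]
In particular, $u_{\lambda_n}\geq0$ on $[0,n]$. It follows that $\lambda_n\geq0$ and, since $u_{\lambda_{n+1}}(n)\geq0$, that $\lambda_{n+1}\geq\lambda_n$. By monotone convergence, $u_{\lambda_n}\uparrow V$. The two claims on $V$ now follow from Lemmas~\ref{lem:compare} and~\ref{lem:ivp}, respectively. If $\lambda\geq\lambda^\ast$, then $u_\lambda\geq V\geq0$. If $\lambda<\lambda^\ast$, then $\lambda<\lambda_n$ for some $n$, and $u_\lambda(n)<0$.
\end{proof}

When $\psi$ is concave-convex, the set where $V'\leq1$ turns out to be a half-line.

\begin{proposition}\label{prop:threshold}
Suppose that $\psi$ is concave-convex. Then $\lambda^\ast\leq1/\psi'(\hat b)$, so that $V$ is finite and
\begin{equation}\label{eq:bstar2}
b^\ast:=\min\{b\geq0\colon\lambda^\ast\psi'(b)\leq1\}
\end{equation}
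belongs to $[0,\hat b]$. We have $V=\lambda^\ast\psi$ on $[0,b^\ast]$, and
\[
V'>1\ \text{ on }[0,b^\ast),\qquad V'\leq1\ \text{ on }[b^\ast,\infty).
\]
\end{proposition}

We take \eqref{eq:bstar2} as the definition of $b^\ast$. We will check in Section~\ref{sec:proofmain} that it agrees with \eqref{eq:bstar}.

\begin{proof}
The function $\psi/\psi'(\hat b)$ has derivative at least $1$, so it is a nonnegative solution of \eqref{eq:HJB}. By Proposition~\ref{prop:value}, $\lambda^\ast\leq1/\psi'(\hat b)$. On $[0,b^\ast)$ we have $\lambda^\ast\psi'>1$. Hence $\lambda^\ast\psi$ solves \eqref{eq:HJB} there, and it coincides with $V$ on $[0,b^\ast]$ by uniqueness.

Fix $n>\hat b$ and let $p=u_{\lambda_n}'$. On $[b^\ast,\hat b]$, Lemma~\ref{lem:compare} gives
\[
p\leq\lambda_n\psi'\leq\lambda^\ast\psi'(b^\ast)\leq1 .
\]
We also have $p(n)\leq0$, because $u_{\lambda_n}\geq0$ on $[0,n]$ and $u_{\lambda_n}(n)=0$. Suppose that $p>1$ somewhere in $(\hat b,n)$. Then there is an interval $(c,d)\subset(\hat b,n)$ on which $p>1$, with $p(c)=p(d)=1$. On this interval $\Lq u_{\lambda_n}=0$, so $p/\psi'$ is nondecreasing on $[c,d]$ by Proposition~\ref{prop:ratio}(2). Since $c\geq\hat b$, the same is true of $\psi'$. Both functions are positive, so their product $p$ is nondecreasing on $[c,d]$, which is absurd. Thus $u'_{\lambda_n}\leq1$ on $[b^\ast,n]$, and we let $n\to\infty$.
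\end{proof}

\section{Verification of optimality and the converse}\label{sec:verif}

We carry out the verification with the functions $u_{\lambda_n}$ rather than with $V$. In this way no transversality condition, and no growth condition on $F$, is needed.

\begin{proposition}\label{prop:verif}
Suppose that $\psi$ is concave-convex. For every $b\geq0$,
\[
0\leq V-J_b\leq\frac1q\sup\big\{F(y)|1-V'(y)|\colon b\wedge b^\ast\leq y<b\vee b^\ast\big\},
\]
where $\sup\emptyset=0$. In particular, $V=J_{b^\ast}$.
\end{proposition}

\begin{proof}
Let $d_\lambda(y)=\Delta_\lambda\big(y,F(y)\Ind_{\{y\geq b\}}\big)$. By \eqref{eq:gap} with $\ell=\ell^b$,
\[
u_{\lambda_n}(x)\leq J_b(x)+q^{-1}\sup_{y\geq0} d_{\lambda_n}(y),\qquad 0<x<n .
\]
On $[b\vee b^\ast,\infty)$ we have $u_{\lambda_n}'\leq V'\leq1$, so $d_{\lambda_n}=0$. On $[0,b\vee b^\ast)$, the functions $d_{\lambda_n}$ converge uniformly to $d_{\lambda^\ast}$. By Proposition~\ref{prop:threshold}, this limit vanishes on $[0,b\wedge b^\ast)$ and equals $F|1-V'|$ on $[b\wedge b^\ast,b\vee b^\ast)$. It remains to let $n\to\infty$.
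\end{proof}

For the converse, we need to know what a large bound does to $\lambda^\ast$.

\begin{lemma}\label{lem:large}
Let $y>0$ and $0\leq\lambda<1/\psi'(y)$. There is $M<\infty$ such that $\lambda^\ast\geq\lambda$ for every bound function satisfying $F\geq M$ on $[y,y+1]$.
\end{lemma}

\begin{proof}
Define $g\in\cD$ by $g=\lambda\psi$ on $(-\infty,y]$ and
\[
g(x)=g(y)+g'(y)(x-y)-\big(g(y)+g'(y)\big)(x-y)^2,\qquad x\geq y .
\]
Then $g(y+1)=0$, and $g'\leq\lambda\psi'(y)<1$ on $[y,y+1]$. The function $\Lq g$ vanishes on $(0,y)$ and is bounded on $(y,y+1)$. So we can choose $M$ such that $\Lq g+M(1-g')\geq0$ on $(y,y+1)$. If $F\geq M$ there, then \eqref{eq:dynkin} with $n=y+1$ and $\ell=\ell^y$ gives $g\leq J_y\leq V$ on $(0,y+1)$. Hence $V\geq\lambda\psi$ on $[0,y]$, and $\lambda^\ast\geq\lambda$ by Proposition~\ref{prop:value}.
\end{proof}

Recall that a function $p$ is \textit{quasi-convex} if $p(x_2)\leq p(x_1)\vee p(x_3)$ whenever $x_1<x_2<x_3$. Suppose that $\psi'$ is quasi-convex. If it attains its infimum, then $\psi$ is concave-convex. If $\psi'(x)<\psi'(y)$ for some $x<y$, then $\psi'\geq\psi'(y)$ on $[y,\infty)$, so the infimum is attained. Therefore exactly one of the following holds:
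\begin{enumerate}
\item[(S1)] $\psi$ is concave-convex;
\item[(S2)] $\psi'$ is nonincreasing and does not attain its infimum;
\item[(S3)] $\psi'$ is not quasi-convex.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}: the optimal strategy}\label{sec:proofmain}

Propositions~\ref{prop:threshold} and~\ref{prop:verif} show that (a) implies (b), and (b) clearly implies (c). Assume (a). The regularity of $V$ comes from Lemma~\ref{lem:ivp}. Since $V$ is nondecreasing in $F$, so is $\lambda^\ast=V'(0)$, and by \eqref{eq:bstar2} so is $b^\ast$.

Fix $b\geq0$, and let $v_\lambda\in\cD$ be the solution of
\[
\Lq v+F\Ind_{[b,\infty)}(1-v')=0,\qquad v'(0)=\lambda .
\]
By linearity, $v_\lambda=v_0+\lambda h$, where $h'>0$ by Lemma~\ref{lem:positive}. If $\lambda=-v_0(n)/h(n)$, then $v_\lambda(n)=0$, and \eqref{eq:dynkin} gives
\[
v_\lambda(x)=\E_x\left[\int_0^{T_n}e^{-qt}\ell^b_t\,\diff t\right],\qquad 0<x<n .
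\]
As $n\to\infty$, the right-hand side increases to $J_b(x)<\infty$. Hence $-v_0(n)/h(n)$ has a finite limit $\lambda^b$, and $J_b=v_{\lambda^b}\in\cD$. In particular, $J_b'(b)=\lambda^b\psi'(b)$.

Now suppose that $b<b^\ast$, and let $\lambda=1/\psi'(b)$, so that $\lambda<\lambda^\ast$. Since $\lambda\psi'\geq1$ on $[0,b]$, we have $u_\lambda=\lambda\psi$ there. By Lemma~\ref{lem:compare}, $u_\lambda'\leq\lambda\psi'\leq1$ on $[b,b^\ast]$ and $u_\lambda'\leq V'\leq1$ on $[b^\ast,\infty)$. It follows that $u_\lambda=v_\lambda$. This function takes negative values by Proposition~\ref{prop:value}, whereas $v_{\lambda^b}=J_b\geq0$. So $\lambda<\lambda^b$, that is, $J_b'(b)>1$.

On the other hand, $J_{b^\ast}'(b^\ast)=\lambda^\ast\psi'(b^\ast)\leq1$, with equality if $b^\ast>0$. This proves \eqref{eq:bstar} and the dichotomy.

\subsection{Proof of Theorem~\ref{thm:main}: necessity}

It remains to show that (c) fails in cases (S2) and (S3). If $V$ is finite, then \eqref{eq:gap} and $V\geq0$ give
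\[
V(x)\geq J(x,\ell)+\E_x\left[\int_0^{\tau^\ell}e^{-qt}\Delta_{\lambda^\ast}(X_t^\ell,\ell_t)\diff t\right].
\]
The paths of $X^\ell$ are right-continuous and $V'$ is continuous. Hence, if $F$ is positive and $x>0$,
\begin{equation}\label{eq:strict}
J_b(x)<V(x)\quad\text{whenever}\quad\big(x<b\text{ and }V'(x)<1\big)\quad\text{or}\quad\big(x>b\text{ and }V'(x)>1\big).
\end{equation}

\textit{Case} (S2). For each integer $k\geq1$, let $M_k$ be given by Lemma~\ref{lem:large} with $y=k$ and $\lambda=(1-1/k)/\psi'(k)$. Choose $F$ positive, nondecreasing and smooth, with $F(k)\geq M_k$ for all $k$. Then $\lambda^\ast\geq1/\inf\psi'$. If $\lambda^\ast=\infty$, then $V$ is infinite. Otherwise $\lambda^\ast\psi'>1$ everywhere, so $V=\lambda^\ast\psi$, and no refraction strategy is optimal by \eqref{eq:strict}.

\textit{Case} (S3). There are $0<x_1<x_2<x_3$ and $\lambda>0$ such that
\[
\lambda\psi'(x_1)<1,\qquad\lambda\psi'(x_2)>1,\qquad\lambda\psi'(x_3)<1 .
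\]
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,x_2]$ and $\chi=1$ on $[x_3,\infty)$. For $\epsilon,M\geq0$, consider the bound function $F=\epsilon+M\chi$ and the corresponding slope $\lambda^\ast(\epsilon,M)$. It is finite, because $V\leq(\epsilon+M)/q$.

We claim that $\lambda^\ast(\cdot,\cdot)$ is continuous. Let $(\epsilon_k,M_k)\to(\epsilon,M)$. The slopes $\lambda^\ast(\epsilon_k,M_k)$ are bounded, by monotonicity in $F$. If $\tilde\lambda$ is a limit point, then by Lemma~\ref{lem:ivp} the solution $u_{\tilde\lambda}$ for the bound $\epsilon+M\chi$ is a limit of uniformly bounded value functions, so it is bounded. As $\psi$ is unbounded, Lemma~\ref{lem:compare} shows that \eqref{eq:HJB} has at most one bounded solution in $\cD$. Hence $\tilde\lambda=\lambda^\ast(\epsilon,M)$, which proves the claim.

We have $\lambda^\ast(0,0)=0$, and $\lambda^\ast(0,M)\geq\lambda$ for large $M$ by Lemma~\ref{lem:large} with $y=x_3$. So we can fix $M$ with $\lambda^\ast(0,M)=\lambda$. The bound $M\chi$ vanishes on $[0,x_2]$, so its value function equals $\lambda\psi$ there, and
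\[
V'(x_1)<1<V'(x_2).
\]
By the claim and Lemma~\ref{lem:ivp}, these inequalities persist for $F=\epsilon+M\chi$ with $\epsilon>0$ small. Every level $b$ satisfies $b>x_1$ or $b<x_2$. By \eqref{eq:strict}, no refraction strategy is optimal for this $F$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Examples}\label{sec:examples}

We first prove the two parts of Proposition~\ref{prop:sufficient}. We then turn to two models in which the volatility may vanish.

\subsection{When there are no jumps}\label{sec:diffusion}

Let $\nu=0$, so that $\theta(x)=\mu(x)-qx$. Set
\[
\xi(x)=q\left(\frac{\psi(x)}{\psi'(x)}-x\right),\qquad\alpha=\frac{q\psi}{a\psi'}\geq0 .
\]
The equation $\Lq\psi=0$ gives
\[
a\psi''=(\xi-\theta)\psi',\qquad\xi'=\alpha(\theta-\xi),\qquad\xi(0)=0 .
\]
Thus $\psi''$ has the sign of $\xi-\theta$ and, for $0\leq y<x$,
\begin{equation}\label{eq:average}
\xi(x)=e^{-\int_y^x\alpha}\,\xi(y)+\int_y^x\alpha(t)e^{-\int_t^x\alpha}\,\theta(t)\diff t .
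\end{equation}
In other words, $\xi(x)$ is a weighted average of $\xi(y)$ and of the values of $\theta$ on $(y,x)$.

\begin{proof}[Proof of Proposition~\ref{prop:sufficient}(i)]
By \eqref{eq:average} with $y=0$, we have $\xi\leq\theta$ on $(0,x_0)$. If $\xi(y)\geq\theta(y)$ for some $y>x_0$, then \eqref{eq:average} gives $\xi\geq\theta$ on $[y,\infty)$. Such a point $y$ exists, since otherwise $\psi$ would be concave on $[0,\infty)$, contrary to \eqref{eq:theta}. We take for $\hat b$ the infimum of these points.
\end{proof}

The sign condition in (i) cannot be dropped, even for a concave drift. Suppose that $\mu$ is continuous, $\mu(0)<0$, and $\theta$ takes a positive value; an example is $\mu(x)=\min(2qx,3)-1$. Then $\xi>\theta$ near $0$. By \eqref{eq:average}, $\xi<\theta$ near the first point where $\theta$ reaches that positive value. Hence $\psi$ is not concave-convex, and statement (c) of Theorem~\ref{thm:main} fails.

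Suppose now that $\psi$ is concave-convex. Let $\varphi(x)=\E_x[\exp(-q\tau^{\ell^0})]$ be the decreasing fundamental solution for the diffusion with drift $\mu-F$; it is of class $\mathcal C^1$ with $\varphi'<0$ (see \cite[Chapter II]{BS02}). For $b>0$, the function $J_b$ is a multiple of $\psi$ on $[0,b]$. By the strong Markov property, $J_b-J_0$ is a multiple of $\varphi$ on $[b,\infty)$. Matching values and derivatives at $b$, we find that $J_b'(b)=1$ is equivalent to
\[
\frac{\psi(b)}{\psi'(b)}=J_0(b)+\big(1-J_0'(b)\big)\frac{\varphi(b)}{\varphi'(b)} .
\]
If $J_0'(0)>1$, then $b^\ast$ is the smallest positive root of this equation, and
\[
V(x)=\begin{cases}\psi(x)/\psi'(b^\ast),&0\leq x\leq b^\ast,\\[1mm]
J_0(x)+\dfrac{1-J_0'(b^\ast)}{\varphi'(b^\ast)}\,\varphi(x),&x\geq b^\ast .\end{cases}
\]
These expressions are unchanged if a multiple of $\varphi$ is added to $J_0$. The function $I_F$ of \cite{GMRR24} equals $J_0+I_F(0)\varphi$, so they extend the formulas of \cite[Section 4]{GMRR24} to all bound functions.

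\subsection{When the drift is concave}

\begin{proof}[Proof of Proposition~\ref{prop:sufficient}(ii)]
Write $\mu'$ for the right derivative. Since $\theta'=\mu'-K\leq\mu'(0+)-q<0$, we have $\theta(x)\to-\infty$, and \eqref{eq:theta} excludes (S2). It remains to prove that $\psi'$ is quasi-convex.

For $\eta>0$, let $\Gamma_\eta=\Gamma(\cdot+\eta)\in\mathcal C^1[0,\infty)$, and let $p$ be the solution of
\begin{equation}\label{eq:peta}
ap'+\mu p+\Gamma_\eta+\Gamma_\eta*p'=0,\qquad p(0)=1 .
\end{equation}
As $\eta\downarrow0$, we have $\Gamma_\eta\to\Gamma$ in $L^1(0,n)$ for all $n$, so $p\to\psi'$ locally uniformly (see Appendix~\ref{app:ivp}). It is therefore enough to show that $p$ is quasi-convex.

Let $\rho(x)=\exp\int_0^x(\mu+\Gamma(\eta))/a$ and $w=\rho ap'$. By \eqref{eq:peta}, $w$ has a locally absolutely continuous version, and differentiation gives
\[
w'(x)=\rho(x)\left(\kappa(x,0)+\int_0^x\kappa(x,y)p'(y)\diff y\right),\qquad\kappa(x,y):=K(x-y+\eta)-\mu'(x)>0 .
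\]
Write $\kappa(x,y)=G(x-y)+\gamma(x)$. Here $G=K(\cdot+\eta)-\mu'(0+)$ is positive, nonincreasing and log-convex, and $\gamma=\mu'(0+)-\mu'$ is nonnegative and nondecreasing. For $s\geq0$ and $x\geq y\geq 0$, the ratio
\[
\frac{G(x-y)+s}{G(x)+s}
\]
is nonincreasing in $x$, because $G+s$ is log-convex. It is nonincreasing in $s$, because $G(x-y)\geq G(x)$. Hence $\kappa(x,y)/\kappa(x,0)$ is nonincreasing in $x\geq y$.

Let $c=\inf\{x\geq0\colon w(x)>0\}$. If $c=\infty$, then $p$ is nonincreasing and we are done. Otherwise $w(c)\geq0$, with equality if $c>0$, and for $x>c$,
\[
w'(x)=\rho(x)\left(R(x)+\int_c^x\frac{\kappa(x,y)}{\rho(y)a(y)}\,w(y)\diff y\right),\qquad R(x):=\kappa(x,0)+\int_0^c\kappa(x,y)p'(y)\diff y .
\]
Since $p'\leq0$ on $(0,c)$, the function $R/\kappa(\cdot,0)$ is nondecreasing on $(c,\infty)$.

Suppose that $R(d)<0$ for some $d>c$. Then $c>0$, $w(c)=0$ and $R<0$ on $(c,d)$. It follows that $w^+(x)\leq C\int_c^xw^+$ on $[c,d]$. By Gronwall's lemma $w\leq0$ on $[c,d]$, which contradicts the definition of $c$. Thus $R\geq0$ on $(c,\infty)$. The same argument applied to $w^-$ now gives $w\geq0$ on $[c,\infty)$. So $p$ is nonincreasing on $[0,c]$ and nondecreasing on $[c,\infty)$.
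\end{proof}

\subsection{Spectrally negative L\'evy models}

Let $Y_t=x+\mu t+\sigma W_t+Z_t$, where $x\geq0$ and where $\mu\in\R$ and $\sigma\geq0$ are constants. If $\sigma>0$, Theorem~\ref{thm:main} and Proposition~\ref{prop:sufficient}(ii) apply to every bound function. To include $\sigma=0$, we adopt two conventions in this subsection. As in \cite{KLP12}, the termination time is $\inf\{t\geq0\colon X_t^\ell<0\}$. Also, since the process may now stay at the refraction level, we call $\ell$ a refraction strategy at level $b$ if
\begin{equation}\label{eq:sandwich}
F(X_t^\ell)\Ind_{\{X_t^\ell>b\}}\leq\ell_t\leq F(X_t^\ell)\Ind_{\{X_t^\ell\geq b\}}\quad\text{for almost every }t\geq0 .
\end{equation}

\begin{theorem}\label{thm:levy}
Suppose that $K$ is log-convex and that the bound function $F$ is continuous and nondecreasing. There is $b^\ast\in[0,\infty)$ such that, for every $x\geq0$, the refraction strategy at level $b^\ast$ exists, is unique up to null sets, and is optimal.
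\end{theorem}

In \cite{KLP12}, $F$ is a constant $\delta$, assumed smaller than the drift when $Y$ has bounded variation. In that case the equation $\diff X_t=\diff Y_t-\delta\Ind_{\{X_t>b\}}\diff t$ has a unique strong solution (\cite{KL10}), and its rate satisfies \eqref{eq:sandwich}. So Theorem~\ref{thm:levy} extends \cite[Theorem 1]{KLP12} from completely monotone densities to log-convex tails. For instance, it covers the Cram\'er--Lundberg model with any claim distribution having a nonincreasing hazard rate.

\begin{proof}
We start with a pathwise estimate. For $i=1,2$, let $X^i=Y^i-L^i$ with $L^i_t=\int_0^t\ell^i_s\diff s$, where $\ell^i$ satisfies \eqref{eq:sandwich} at level $b_i$. Then
\begin{equation}\label{eq:stability}
\sup_{t\leq T}|L_t^1-L_t^2|\leq\eta:=\sup_{t\leq T}|Y_t^1-Y_t^2|+|b_1-b_2| .
\end{equation}
Indeed, if $L_t^1-L_t^2>\eta$, then $X_t^2>X_t^1+|b_1-b_2|$. For almost every such $t$, either $\ell_t^1=0$ or $X_t^1\geq b_1$. In the second case $X^2_t>b_2$, and $\ell_t^2=F(X_t^2)\geq F(X_t^1)\geq\ell_t^1$. So $L^1-L^2$ cannot increase while it is above $\eta$, and \eqref{eq:stability} follows by symmetry. In particular, uniqueness holds.

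For $\epsilon\in(0,1)$, let $Y^\epsilon=Y+\epsilon+\epsilon^2W$. This process has a positive volatility. By Theorem~\ref{thm:main} and Proposition~\ref{prop:sufficient}(ii), the problem of Section~\ref{sec:model} for $Y^\epsilon$ has an optimal refraction level $b_\epsilon$, which does not depend on $x$. The function $\theta$ does not depend on $\epsilon$ and tends to $-\infty$, so these levels are bounded by \eqref{eq:theta}. From now on, $\epsilon\downarrow0$ along a sequence for which $b_\epsilon$ converges, and we call the limit $b^\ast$.

Let $\ell^\epsilon$, $L^\epsilon$, $X^\epsilon=Y^\epsilon-L^\epsilon$ and $\tau^\epsilon$ correspond to the optimal strategy for $Y^\epsilon$. Since $L^\epsilon$ increases only when $X^\epsilon\geq0$,
\begin{equation}\label{eq:domination}
0\leq L_t^\epsilon\leq\sup_{s\leq t}Y^\epsilon_s\leq1+\sup_{s\leq t}Y_s+\sup_{s\leq t}|W_s| .
\end{equation}
In particular, the feedback equation does not explode, and we let it run for all $t\geq0$. By \eqref{eq:stability}, $L^\epsilon$ converges locally uniformly to an adapted process $L^\ast$, and $X^\epsilon\to X^\ast:=Y-L^\ast$. For each path, the rates $\ell^\epsilon$ are uniformly bounded on compact time intervals. Hence $L^\ast$ has a density $\ell^\ast$, and $\int_A\ell^\epsilon\to\int_A\ell^\ast$ for every bounded Borel set $A$. Since $F$ is continuous,
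\[
F(X^\ast_t)\Ind_{\{X_t^\ast>b^\ast\}}\leq\liminf\ell_t^\epsilon\leq\limsup\ell_t^\epsilon\leq F(X^\ast_t)\Ind_{\{X_t^\ast\geq b^\ast\}} .
\]
By Fatou's lemma, $\ell^\ast$ satisfies \eqref{eq:sandwich} at level $b^\ast$. After a change on a null set of times, it is admissible. Let $\tau^\ast$ be its termination time.

Now let $\ell$ be any admissible strategy for $Y$, with termination time $\tau$. Let $S_\epsilon=\inf\{t\geq 0\colon\epsilon W_t\leq-1\}$, so that $S_\epsilon\uparrow\infty$. Before $S_\epsilon$ we have $Y^\epsilon>Y$. As $F$ is nondecreasing, the rate $\ell_t\Ind_{\{t<\tau\wedge S_\epsilon\}}$ is admissible for $Y^\epsilon$, and the process it controls is positive before $\tau\wedge S_\epsilon$. Therefore
\[
\E\left[\int_0^{\tau\wedge S_\epsilon}e^{-qt}\ell_t\,\diff t\right]\leq\E\left[\int_0^{\tau^\epsilon}e^{-qt}\diff L_t^\epsilon\right]=q\,\E\left[\int_0^\infty e^{-qt}L^\epsilon_{t\wedge\tau^\epsilon}\diff t\right].
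\]
If $X_t^\ast<0$, then $X_t^\epsilon<0$ for small $\epsilon$. Hence $\limsup\tau^\epsilon\leq\tau^\ast$ and $\limsup L^\epsilon_{t\wedge\tau^\epsilon}\leq L^\ast_{t\wedge\tau^\ast}$. Since $Y$ has no upward jumps, the right-hand side of \eqref{eq:domination} has expectation $O(1+t)$. Monotone convergence on the left and the reverse Fatou lemma on the right give $J(x,\ell)\leq J(x,\ell^\ast)$.
\end{proof}

\subsection{The logistic model}

The model of \cite{AS98} has a logistic drift $\mu(x)=\mu_1x(1-x/k)$, with $\mu_1,k>0$, and a volatility that can vanish. The next result covers this drift with $\sigma(x)=\sigma_1x$, $\sigma_1>0$, for every discount rate.

\begin{proposition}
Let $\nu=0$. Suppose that $\mu$ and $\sigma$ are locally Lipschitz on $[0,\infty)$, that $\sigma>0$ on $(0,\infty)$, that $\mu(0)=0$, and that $\mu$ satisfies condition {\rm(i)} of Proposition~\ref{prop:sufficient}. Then a refraction strategy is optimal for every bound function.
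\end{proposition}

\begin{proof}
Let $V_\epsilon$ be the value function when the process is terminated at level $\epsilon>0$. By monotone convergence, $V_\epsilon\uparrow V$ as $\epsilon\downarrow0$. After a translation, this problem satisfies Assumptions~\ref{ass}, with $\theta(x)$ replaced by $\theta(x+\epsilon)+q\epsilon$. For small $\epsilon$, the latter function satisfies (i) and is negative beyond a point which does not depend on $\epsilon$. By Theorem~\ref{thm:main} and \eqref{eq:theta}, there are optimal levels $b_\epsilon\geq\epsilon$, and they are bounded. Let $\epsilon\downarrow0$ along a sequence for which $b_\epsilon$ converges to some $b^\ast$.

If $b_\epsilon>\epsilon$, then $V_\epsilon'(b_\epsilon)=1$, and on $(\epsilon,b_\epsilon)$ the function $V_\epsilon$ is concave and satisfies $qV_\epsilon=aV_\epsilon''+\mu V_\epsilon'$. If $b_\epsilon=\epsilon$, then $V_\epsilon(b_\epsilon)=0$. In both cases,
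\[
0\leq qV_\epsilon(b_\epsilon)\leq\mu(b_\epsilon)^+ .
\]
Suppose that $b^\ast=0$. For $x>b_\epsilon$, the strong Markov property at the hitting time of $b_\epsilon$ gives $V_\epsilon(x)\leq J_0(x)+V_\epsilon(b_\epsilon)$. Since $\mu(0)=0$, we get $V\leq J_0$.

Suppose that $b^\ast>0$. The functions $V_\epsilon$ solve the same ordinary differential equation \eqref{eq:HJB} on $[b^\ast/2,2b^\ast]$, with bounded data at $b_\epsilon$. By Gronwall's lemma, the functions $V_\epsilon''$ are uniformly bounded on this interval. Hence $|1-V_\epsilon'|\leq C|b_\epsilon-b^\ast|$ between $b_\epsilon$ and $b^\ast$. Proposition~\ref{prop:verif}, applied to the problem terminated at $\epsilon$, gives $V_\epsilon\leq J_{b^\ast}+C'|b_\epsilon-b^\ast|$. Thus $V\leq J_{b^\ast}$.
\end{proof}

\appendix

\section{The initial value problem}\label{app:ivp}

\begin{proof}[Proof of Lemma~\ref{lem:ivp}]
Fix $n>0$. By \eqref{eq:volterra}, the equation on $[0,n]$ is a fixed point problem for $s=u''$:
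\[
s=\mathcal Ts:=-\frac1a\big(\mu p+H(\cdot,p)+\lambda\Gamma+\Gamma*s\big),\qquad p(x)=\lambda+\int_0^xs .
\]
For suitable constants $C,C_1$, the function $k=C(1+|\Gamma|)\in L^1(0,n)$ satisfies
\[
|\mathcal Ts-\mathcal T\tilde s|\leq k*|s-\tilde s|,\qquad|\mathcal T0|\leq C_1k .
\]
Choose $\omega>0$ such that $k_\omega(x)=e^{-\omega x}k(x)$ has integral at most $1/2$ on $(0,n)$. Then $\mathcal T$ is a contraction of $L^1((0,n),e^{-\omega x}\diff x)$, and it has a unique fixed point $s$. The contraction is uniform under small changes of $\lambda$, of $\Gamma$ in $L^1(0,n)$ and, when $H=F(1-p)^+$, of $F$ in the uniform norm. Hence $s$ depends continuously on these data in $L^1(0,n)$, and $p$ does so uniformly on $[0,n]$.

To see that $u(x)=\int_0^{x^+}p$ belongs to $\cD$, we show that $xs(x)$ is essentially bounded on $(0,n)$. We have $|s|\leq C_1k+k*|s|$, and $xk(x)$ is bounded. Multiply by $x$ and write $x=(x-y)+y$ in the convolution. The function $f(x)=e^{-\omega x}x|s(x)|$ then satisfies $f\leq C_2+k_\omega*f$ for a constant $C_2$. By iteration, $f\leq2C_2+k_\omega^{*j}*f$ for all $j\geq 1$. The last term tends to $0$ in $L^1(0,n)$, so $f\leq2C_2$ almost everywhere.

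Finally, if $\mu$, $\sigma$ and $H$ are continuous, then $u''=-(\mu u'+H(\cdot,u')+\cI u)/a$ is continuous on $(0,\infty)$.
\end{proof}

\section{Feedback strategies and Dynkin's formula}\label{app:sde}

Let $\beta$ be a bounded Borel function with compact support. Let $\sigma\colon\R\to(0,\infty)$ be bounded, bounded away from zero, and constant near $-\infty$ and near $+\infty$. The equation
\[
\diff X_t=\beta(X_t)\diff t+\sigma(X_t)\diff W_t+\diff Z_t
\]
has a unique strong solution in each of the following cases:
\begin{itemize}
\item $\sigma$ is Lipschitz and $\nu$ is any L\'evy measure (a special case of \cite[Theorem 2.1]{XZ20});
\item $\sigma$ has bounded variation and $\nu=0$ (pathwise uniqueness is proved in \cite{Nak72}, and weak existence is classical).
\end{itemize}
By localization, every feedback strategy is defined up to $T_n$ for all $n$.

For any strategy, consider $U_t=(1+X^\ell_{t\wedge T_n})^+$. Jumps of size at most $1$ leave $1+X^\ell$ nonnegative up to $T_n$, and larger jumps and withdrawals can only decrease $U$. By Assumptions~\ref{ass}(1), $\E_x[U_t]\leq1+x+C_\mu\int_0^t\E_x[U_s]\diff s$. Gronwall's lemma gives
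\begin{equation}\label{eq:explosion}
\p_x\big(T_n\leq t,\ X^\ell_{T_n}=n\big)\leq e^{C_\mu t}\,\frac{1+x}{1+n} .
\end{equation}
So there is no explosion before termination, and feedback strategies are admissible.

\begin{proof}[Proof of Lemma~\ref{lem:dynkin}]
For $\eta\in(0,x)$, let $S_\eta$ be the exit time of $X^\ell$ from $(\eta,n)$. Let $(u_k)$ be mollifications of $u$. By It\^o's formula, \eqref{eq:dynkin} holds with $u_k$ and $S_\eta$ in place of $u$ and $T_n$. We have $u_k\to u$ uniformly on $(-\infty,n]$. On $[\eta/2,n]$, we have $u_k'\to u'$ uniformly, and $u_k''\to u''$ boundedly and almost everywhere. Hence $\Lq u_k\to\Lq u$ boundedly and almost everywhere on $(\eta,n)$. As $\sigma>0$, the occupation times formula shows that $X^\ell$ spends no time in a Lebesgue null set before $T_n$. So \eqref{eq:dynkin} holds for $u$ and $S_\eta$.

Now let $\eta\downarrow0$, and let $S\leq T_n$ be the increasing limit of $S_\eta$. If $S<\infty$, then either $X^\ell_S\notin(0,n)$ or $X^\ell_{S-}=0$. In the latter case $X^\ell_S\leq0$, because there are no upward jumps. Hence $S=T_n$. Since $u$ is continuous and vanishes on $(-\infty,0]$, we also have $e^{-qS_\eta}u(X^\ell_{S_\eta})\to e^{-qT_n}u(X^\ell_{T_n})$. The functions $u$, $u'$, $F$ and $\Lq u$ are bounded on $(0,n)$, so \eqref{eq:dynkin} follows by dominated convergence.

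Taking $u=\psi$ and $\ell=0$, we get $\psi(x)/\psi(n)=\E_x[e^{-qT_n};X^\ell_{T_n}=n]$. By \eqref{eq:explosion}, this tends to $0$ as $n\to\infty$.
\end{proof}

\end{document}
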